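\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sArea}{\mathrm{sArea}}

\begin{document}
\title{Sharp Isoperimetric Bounds for the Smallest 1-form Laplacian Eigenvalue on Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Cheeger's inequality bounds the first positive Laplace eigenvalue on functions from below by an isoperimetric constant, whatever the size of the manifold. Lipnowski and Stern \cite{LS} found an analogue for coexact 1-forms on finite covers of a closed hyperbolic manifold, in terms of the areas of surfaces spanning loops.

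Their inequality and its successors deteriorate as the volume grows. In this paper we improve the dependence on volume for hyperbolic rational homology 3-spheres, and we prove that the new dependence is optimal. We also determine the optimal dependence, in every dimension $n\ge3$, when the first Betti number is unrestricted.

\subsection{Main results}
Let $M$ be a closed hyperbolic $n$-manifold, and let $\lambda(M)=\lambda_1^1(M)_{d^*}$ be the smallest eigenvalue of the Laplacian on coexact 1-forms. If $\gamma$ is a closed geodesic with $[\gamma]=0$ in $H_1(M,\mathbb Q)$, its \emph{stable area} $\sArea(\gamma)$ is the infimum of $\mathrm{area}(S)/m$ over $m\geq1$ and surfaces $S$ with $\partial S=m\gamma$. Set
\[
I(M):=\sup_{[\gamma]=0}\frac{\sArea(\gamma)}{\ell(\gamma)} .
\]
The main theorem of \cite{LS} bounds $1/\sqrt{\lambda(M)}$, for covers with $b_1(M)=0$, in terms of volume, diameter and the stable areas of geodesics of length $O(\diam(M))$. Rudd \cite{R1} removed the covering hypothesis. The best bound we know of in the literature is
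\begin{equation}\label{known}
\frac1{\sqrt{\lambda(M)}}\le C_{n,\epsilon}\sqrt{\vol(M)}\,\bigl(1+I(M)\bigr)\qquad\text{if }\mathrm{inj}(M)\ge\epsilon .
\end{equation}
It follows from the work of Boulanger and Courtois \cite{BC}; see Zung \cite{Z} for a version in all degrees and Rudd \cite{R2} for explicit constants. For rational homology 3-spheres it can be improved.

\begin{theorem}[Upper Bound when $n=3$, $b_1(M)=0$]\label{upper}
Let $M$ be a closed hyperbolic 3-manifold with $b_1(M)=0$ and $\mathrm{inj}(M)\ge\epsilon$. Then
\[
\frac1{\sqrt{\lambda(M)}}\le C_\epsilon\sqrt{\frac{\vol(M)}{\log(2+\vol(M))}}\;\max_{\ell(\gamma)\le3\,\diam(M)}\frac{\sArea(\gamma)}{\ell(\gamma)} .
\]
\end{theorem}

One constant therefore serves for all covers with $b_1=0$ of a fixed manifold. Since $\sArea\le4\pi\,\mathrm{scl}$ (see \cite{LS}), the theorem also holds for stable commutator length. No further gain is possible, even among covers, and the logarithm is lost as soon as $b_1(M)=1$.

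\begin{theorem}[Optimality when $n=3$]\label{sharp3}
There are a closed hyperbolic 3-manifold $M_0$ and $c>0$ for which $M_0$ has finite covers $M$ of arbitrarily large volume of each of the following kinds.
\begin{itemize}
\item[(a)] $b_1(M)=0$ and
\[
\frac1{\sqrt{\lambda(M)}}\ge c\sqrt{\frac{\vol(M)}{\log\vol(M)}}\,\bigl(1+I(M)\bigr).
\]
One may also prescribe either one of the following:
\begin{itemize}
\item[(i)] $\diam(M)\le c^{-1}\log\vol(M)$ and $\lambda(M)\le\vol(M)^{-4}$;
\item[(ii)] $\lambda(M)\le e^{-c\,\vol(M)}$.
\end{itemize}
\item[(b)] $b_1(M)=1$ and $1/\sqrt{\lambda(M)}\ge c\sqrt{\vol(M)}\,(1+I(M))$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality when $n>3$]\label{sharpn}
Let $M_0$ be any closed arithmetic hyperbolic $n$-manifold of simplest type, $n>3$. There are $c>0$ and finite covers $M$ of arbitrarily large volume with
\[
\frac1{\sqrt{\lambda(M)}}\ge c\sqrt{\vol(M)}\,\bigl(1+I(M)\bigr)\qquad\text{and}\qquad\lambda(M)\le e^{-c\,\vol(M)} .
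\]
\end{theorem}

The covers in Theorem \ref{sharpn} have $b_1>0$. We do not determine the optimal factor when $n>3$ and $b_1=0$.

\begin{remark}
In the November 2016 arXiv version of \cite{LS}, Theorem 1.3 is stated in a form which would give $1/\sqrt{\lambda(M)}\ll_{M_0}\vol(M)+\diam(M)\,I(M)$ when $b_1(M)=0$. The covers in Theorem \ref{sharp3}(a)(i) violate this. The reason lies in \S3 of that version: the boundary volume of the fundamental domain multiplies the periods in the almost-primitive estimate, but not in the corollary drawn from it. The form of the theorem quoted in \cite{R1} does carry a power of the volume. Theorems \ref{upper} and \ref{sharp3} identify the least factor that can stand there when $n=3$.
\end{remark}

\subsection{Motivation: Polynomial spectral gaps}
Very small 1-form eigenvalues obstruct the analytic approach to torsion homology growth \cite{BSV}. For this reason Lipnowski and Stern sought a bound $\lambda_1^1(M)\gg_{M_0}\vol(M)^{-C}$ for finite covers, and they suggested that it might hold for all covers when $n>3$ \cite[\S8.2]{LS}. They proved an exponential bound when $b_1(M)=0$. Rudd \cite{R1}, adapting a construction of Brock and Dunfield \cite{BD}, found hyperbolic 3-manifolds with exponentially small $\lambda$, but these are not covers of a fixed manifold. Theorem \ref{sharp3}(a)(ii) shows that the exponential bound has the right order, and the polynomial bound fails quite generally.

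\begin{corollary}\label{expsmall}
Let $M_0$ be a closed hyperbolic manifold which is 3-dimensional, or arithmetic of simplest type of dimension $n>3$. For some $c>0$, it has finite covers $M$ of arbitrarily large volume with $\lambda(M)\le e^{-c\,\vol(M)}$.
\end{corollary}

\subsection{Outline}
\begin{itemize}
\item In \S\ref{comparison}, we express $\lambda(M)$ and $I(M)$ through $\ell^2$ and $\ell^\infty$ norms on cochains. Comparisons of this kind are known; see \cite[\S3]{Z}.
\item In \S\ref{levelsets}, we prove Theorem \ref{upper}. A local form of Cheeger's level set argument shows that $\ell^1$-minimal cochains cannot concentrate when $b_1=0$.
\item In \S\ref{three}, we prove Theorem \ref{sharp3}. The idea of turning 2-complexes into 3-manifolds with controlled filling constants by Dehn surgery is due to Zung \cite{Z}. We do the surgery once, on a universal complex, so that all the resulting manifolds cover one hyperbolic manifold.
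\item In \S\ref{higher}, we prove Theorem \ref{sharpn} by building covers which encode systems of linear equations. The main tool is the retraction theorem of \cite{BHW}.
\item In \S\ref{applications}, we deduce Corollary \ref{expsmall}.
\end{itemize}
Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are uniform over the family of manifolds or complexes under discussion. Coefficients are real.

\section{Comparing combinatorial and Riemannian constants}\label{comparison}
Let $d:C^1\to C^2$ be a linear map between finite dimensional spaces with preferred bases. For $p=1,2,\infty$ put
\[
[a]_p:=\min_{dz=0}\|a-z\|_p,\qquad \kappa_p(d):=1+\sup_{da\ne0}\frac{[a]_p}{\|da\|_p}.
\]
Duality of norms gives $\kappa_\infty(d)=\kappa_1(d^*)$, where $d^*$ is the transpose. For a cell complex $X$, we write $d_X$ for the coboundary on 1-cochains and $\kappa_p(X)=\kappa_p(d_X)$.

\begin{define}
Two families of maps $d,d'$ are \emph{equivalent} if there are linear maps $f:C^1\to C'^1$ and $g:C'^1\to C^1$ such that, for $p=1,2,\infty$,
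\[
\|fa\|_p\ll\|a\|_p,\qquad\|d'fa\|_p\ll\|da\|_p,\qquad[a-gfa]_p\ll\|da\|_p,
\]
and likewise with $(d,f)$ and $(d',g)$ exchanged.
\end{define}

Such maps preserve kernels, so
\begin{equation}\label{transfer}
[fa]_p\ll[a]_p\ll[fa]_p+\|da\|_p,\qquad\kappa_p(d)\asymp\kappa_p(d').
\end{equation}
A chain homotopy equivalence is an equivalence in this sense if all the matrices involved have bounded absolute row and column sums. This applies to the lifts to finite covers of a fixed homotopy equivalence of finite complexes. It also applies to barycentric subdivision of complexes with finitely many local models.

By Breslin \cite{Br}, a closed hyperbolic $n$-manifold $M$ with $\mathrm{inj}(M)\ge\epsilon$ has a geodesic triangulation $K$ whose simplices lie in a compact family of nondegenerate simplices depending only on $n$ and $\epsilon$. It has bounded degree and $\asymp\vol(M)$ simplices. For covers of a fixed manifold we pull back a fixed geodesic triangulation.

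\begin{lemma}\label{discretize}
$\kappa_2(K)\asymp1+\lambda(M)^{-1/2}$ and $\kappa_\infty(K)\asymp1+I(M)$.
\end{lemma}

\begin{proof}
Let $b_v$ be the barycentric coordinates and $W$ the Whitney map. Write $\lambda=\lambda(M)$.

Suppose $\lambda\le1$. Let $\alpha$ be a coexact $\lambda$-eigenform and $a$ the cochain of its edge integrals. The local $L^\infty$ estimate for eigenforms \cite[Proposition 2.2]{LS} gives
\begin{equation}\label{localsup}
\sum_{\sigma\in K}\sup_\sigma|d\alpha|^2\ll\|d\alpha\|_2^2 .
\end{equation}
On the star of $v$, let $u_v(x)$ be the integral of $\alpha$ along the segment from $v$ to $x$, and put $u=\sum b_vu_v$. On a top simplex $\sigma$ with vertices $v,w$, Stokes' theorem gives $du_v=\alpha$ and $u_w-u_v=a(w,v)$ up to errors $O(\sup_\sigma|d\alpha|)$. Hence
\[
\alpha-du=\sum_va(w,v)\,db_v+O(\sup_\sigma|d\alpha|)\quad\text{on }\sigma .
\]
For a cocycle $z$, the closed form $Wz$ equals $\sum_vz(w,v)\,db_v$ on $\sigma$. Since $\alpha$ is orthogonal to closed forms, $\|\alpha\|_2\ll[a]_2+\|d\alpha\|_2\ll\kappa_2(K)\|d\alpha\|_2$. Thus $1+\lambda^{-1/2}\ll\kappa_2(K)$, which is also clear if $\lambda>1$.

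Conversely, given a cochain $a$, write $Wa=\zeta+\eta$ with $\zeta$ closed and $\|\eta\|_2\ll\lambda^{-1/2}\|da\|_2$. On $\HH^n$ write $\zeta=d\varphi$. On the star of $v$ we have $Wa=d\psi_v+O(m_v)$, where $\psi_v=\sum_wa(v,w)b_w$ and $m_v$ is the maximum of $|da|$ on the star. Let $c(v)$ be the mean of $\varphi-\psi_v$ on the star. By the Poincar\'e inequality,
\[
\|\varphi-\psi_v-c(v)\|_{L^2(\mathrm{star}\,v)}\ll e_v:=\|\eta\|_{L^2(\mathrm{star}\,v)}+m_v .
\]
On a top simplex containing $v$ and $w$, we have $\psi_v-\psi_w=a(v,w)+O(m_v)$. Therefore $|(a-dc)(v,w)|\ll e_v+e_w$. As $dc$ descends to a cocycle on $K$, we get $[a]_2\ll(1+\lambda^{-1/2})\|da\|_2$.

Finally, $\kappa_\infty(K)-1=\kappa_1(d_K^*)-1$ is the best constant in the $\ell^1$ filling inequality for simplicial 1-boundaries. By the Federer--Fleming deformation theorem \cite[\S10.3]{E}, it agrees up to bounded multiplicative and additive errors with the best constant in the area--length inequality for rational piecewise smooth 1-boundaries. A large multiple of such a boundary can be joined into one loop at negligible relative cost. A loop of length $l$ is homotopic to a closed geodesic or a point through a ruled surface of area at most $l$. This proves the second assertion.
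\end{proof}

\section{Using level sets to bound $\lambda(M)$ below}\label{levelsets}

\begin{proposition}\label{flat}
Let $X$ be a finite simplicial complex with vertex degrees at most $\Delta$ and $H^1(X,\R)=0$. If a 1-cochain $a$ satisfies $\|a\|_1=[a]_1$, then for every integer $r\ge1$,
\[
\|a\|_\infty\le\frac{[a]_1}{r}+4(2\Delta)^r[a]_\infty .
\]
\end{proposition}

\begin{proof}
Put $B=[a]_\infty$. Since $H^1=0$, we can write $a=b+du$ with $\|b\|_\infty=B$. Call two edges adjacent if they lie in a common triangle. Fix an edge $e$, and let $E$ be the set of edges within $r-1$ steps of $e$. Then $|E|\le(2\Delta)^r$.

For $t$ strictly between the values of $u$ at the ends of $e$, let $z_t$ be the restriction of $d\mathbf 1_{\{u>t\}}$ to the component of its support which contains $e$. The support edges of any one triangle lie in a single component, so $z_t$ is a cocycle. Its nonzero values are $\pm1$, they have the sign of $du$, and $\int|z_t|\,dt\le|du|$ on every edge.

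Let $T_1$ be the set of $t$ with $\|z_t\|_1\ge r$, and let $T_2$ be the remaining levels. For $t\in T_1$, connectedness puts at least $r$ support edges of $z_t$ in $E$. So
\[
r|T_1|\le\sum_{E}|du|\le[a]_1+B|E| .
\]
The cocycle $z=\int_{T_2}z_t\,dt$ is supported in $E$, and there
\[
|a-z|\le B+|du-z|=B+|du|-|z|\le|a|+2B-|z| .
\]
Minimality of $a$ forces $\|z\|_1\le2B|E|$. In particular $|T_2|=|z(e)|\le2B|E|$. The result follows from $|a(e)|\le B+|T_1|+|T_2|$.
\end{proof}

\begin{lemma}\label{short}
Let $M$ be as in Theorem \ref{upper}, and let $I'$ be the maximum appearing there. Then $1+I(M)\ll_\epsilon I'$.
\end{lemma}

\begin{proof}
Put $D=\diam(M)$. Cut a closed geodesic of length $l>3D$ into at most $4l/(3D)$ arcs of length at most $D$, and join the cut points to a basepoint by shortest paths. This writes the geodesic as a sum of loops of length at most $3D$, each of stable area at most $3D(1+I')$. Hence $I(M)\le4(1+I')$.

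A shortest closed geodesic $\gamma$ has length at most $2D$ and an embedded open tube of radius $r_0=\ell(\gamma)/4\ge\epsilon/2$. Let $r$ be the distance to $\gamma$ and $t$ the length coordinate along it. The Lipschitz form $\omega=(r_0-r)_+\,dt$ has $|d\omega|\le1$ and $\int_\gamma\omega=r_0\ell(\gamma)$. By Stokes' theorem, $I'\ge\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Since $\chi(M)=b_1(M)=0$, the manifold $M$ is orientable. Let $K^*$ be the cell complex dual to $K$. In dimension three, $d_K$ is the transpose of $d_{K^*}$, and the two complexes have the same barycentric subdivision. Therefore
\[
\kappa_1(K)=\kappa_\infty(K^*)\asymp\kappa_\infty(K)=:\kappa .
\]
Let $N$ be the number of simplices of $K$. Take $a$ with $\|da\|_2=1$, and subtract a cocycle so that $\|a\|_1=[a]_1$. Then $[a]_1\ll\kappa\sqrt N$ and $[a]_\infty\le\kappa$. Proposition \ref{flat} with $r=\lceil\frac14\log_{2\Delta}N\rceil$ gives $\|a\|_\infty\ll\kappa\sqrt N/\log N$. Hence
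\[
[a]_2^2\le\|a\|_1\|a\|_\infty\ll\kappa^2N/\log N .
\]
So $\kappa_2(K)\ll\kappa\sqrt{N/\log N}$. Apply Lemmas \ref{discretize} and \ref{short}.
\end{proof}

\section{Constructing extremal covers when $n=3$}\label{three}
Call a family of finite connected 2-complexes \emph{bounded} if the 2-cells are attached along edge paths of bounded length and each vertex meets boundedly many cells.

\subsection{From 2-complexes to covers of one hyperbolic manifold}

\begin{lemma}\label{universal}
For every bounded family there is a finite presentation complex $Y$ such that each member $X$ is equivalent to a connected finite cover $\widehat Y$ of $Y$. The degree is comparable to the number of cells of $X$, $b_1(\widehat Y)=b_1(X)$, and $\diam(\widehat Y)\ll1+\diam(X)$.
\end{lemma}

\begin{proof}
After three barycentric subdivisions, $X$ is a flag simplicial complex of bounded degree. Color its vertex set $V$ from a fixed finite palette so that distinct vertices at distance at most 3 have different colors. The edges with colors $\{i,j\}$ are disjoint. Let $s_{ij}=s_{ji}$ be the involution of $V$ which swaps their endpoints and fixes the other vertices. A connected subgraph using only three colors has at most three vertices. Thus $V$ carries a transitive action of
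\[
Q=\langle s_{ij}\mid s_{ij}^2,\ (s_{ij}s_{jl}s_{li})^6\rangle ,
\]
where $i,j,l$ range over distinct colors. Let $Y$ be the presentation complex and $\widehat Y$ the cover with vertex set $V$. Its edges are the pairs $(v,s)$, running from $v$ to $vs$.

Define maps of 1-chains as follows. Let $\pi$ send $(v,s)$ to the edge of $X$ from $v$ to $vs$, or to $0$ if $vs=v$. Let $\iota$ send the edge of $X$ from $v$ to $w=vs$ to $\frac12((v,s)-(w,s))$. Then $\pi\iota=1$, and $(v,s)-\iota\pi(v,s)$ is half the boundary of the cell $s^2$ at $v$.

Both maps extend to 2-chains. The boundary of a 2-cell of $\widehat Y$ is sent by $\pi$ to a cycle of bounded length on at most three vertices. This cycle is zero or, since $X$ is flag, a multiple of the boundary of a triangle. A triangle $\tau$ of $X$ gives a cell $(s_{ij}s_{jl}s_{li})^6$ with boundary $6z$, where $\pi z=\partial\tau$. Then $\iota\partial\tau=\iota\pi z$ differs from $z$ by half the boundaries of three cells $s^2$. All these maps have bounded row and column sums, and the lemma follows.
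\end{proof}

\begin{proposition}\label{surgery}
Let $Y$ be a finite presentation complex and $Q=\pi_1(Y)$. There are a closed oriented hyperbolic 3-manifold $M_0$ and a surjection $\pi_1(M_0)\to Q$ with the following property. If $M\to M_0$ and $\widehat Y\to Y$ correspond to the same finite transitive $Q$-set $V$, then $b_1(M)=b_1(\widehat Y)$, and $d_M$ is equivalent to
\[
T=d^*G^{-1}d:C^1(\widehat Y)\to C^1(\widehat Y).
\]
Here $d=d_{\widehat Y}$, and $G$ is an operator on $C^2(\widehat Y)$ with $\|G-1\|_{p\to p}\le\frac13$ for $p=1,2,\infty$.
\end{proposition}

\begin{proof}
Let $S$ be a connected sum of copies of $S^1\times S^2$, one for each generator. Choose a link in $S$ whose components represent the relators. By Myers \cite{My}, every link in a closed orientable 3-manifold is homotopic to one with hyperbolic exterior, so we may assume that the exterior $E$ is hyperbolic. Fix meridians $\mu_j$ and longitudes $l_j$. Let $M_0$ be the filling of $E$ along the slopes $l_j+q\mu_j$. For large $q$ it is hyperbolic by Thurston's Dehn surgery theorem. The surjection $\pi_1(E)\to\pi_1(S)\to Q$ kills all $\mu_j$ and $l_j$, so it descends to $\pi_1(M_0)$.

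Use tildes for $Q$-covers. Put $C_i=C_i(\widetilde Y)$, with boundary $\partial:C_2\to C_1$. For $Z=S,E,M_0$, let $A(Z)$ be the $\R Q$-module $H_1(\widetilde Z,\widetilde *)$, where $\widetilde*$ is the preimage of a basepoint in $E$. The manifold $\widetilde S$ consists of punctured 3-spheres glued according to the Cayley graph. So $A(S)=C_1$, and $H_2(\widetilde S)$ is generated by the spheres dual to the edges. The meridian discs of the lifted link identify $H_2(\widetilde S,\widetilde E)$ with $C_2$. The intersection numbers of the spheres with the lifted link are the entries of $\partial$. The sequence of the triple $(\widetilde S,\widetilde E,\widetilde*)$ therefore gives an exact sequence
\[
C_1\xrightarrow{\ \partial^*\ }C_2\longrightarrow A(E)\longrightarrow C_1\longrightarrow0 ,
\]
in which the basis of $C_2$ maps to the meridians. Since $C_1$ is free, $A(E)\cong C_1\oplus C_2/\partial^*C_1$. The longitude belonging to a basis element $x\in C_2$ has the form $(\partial x,Bx)$, for a matrix $B$ over $\R Q$ which does not depend on $q$. Hence
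\[
A(M_0)\cong(C_1\oplus C_2)\big/\{(\partial x,(B+q)x+\partial^*y):x\in C_2,\ y\in C_1\}.
\]

The cellular boundary map of a one-vertex complex homotopy equivalent to $M_0$ also presents $A(M_0)$. The identity of a module lifts to maps between any two of its free presentations, and these are inverse on generators up to maps factoring through the relations. These maps are fixed matrices over $\R Q$. After applying $\mathrm{Hom}_Q(\cdot,\R^V)$, their row and column sums are bounded independently of $V$. So $d_M$ is equivalent to
\[
D(a,w)=(da+qGw,\ d^*w),\qquad (a,w)\in C^1(\widehat Y)\oplus C^2(\widehat Y),
\]
where $q(G-1)$ is induced by $B$. Fix $q$ so large that $\|G-1\|_{p\to p}\le\frac13$ for all $V$. The maps $(a,w)\mapsto a$ and $a\mapsto(a,-q^{-1}G^{-1}da)$ give an equivalence between $D$ and $T$.

Since $\|G^{-1}-1\|\le\frac12$, we have $\langle Ta,a\rangle\ge\frac12\|da\|_2^2$. Thus $\ker D\cong\ker T=\ker d$, which has dimension $|V|-1+b_1(\widehat Y)$. On the other hand, $\ker D=\mathrm{Hom}_Q(A(M_0),\R^V)$ has dimension $|V|-1+b_1(M)$.
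\end{proof}

\subsection{Complexes with one almost-cocycle}

\begin{proposition}\label{rankone}
Let $X$ run through a bounded family of complexes with $\asymp N$ cells, $N\to\infty$. Suppose there are $\phi\in C^1(X)$ and $P_1,P_2,P_\infty\in[N^{-1},N]$ such that
\begin{itemize}
\item[(1)] $[\phi]_1\ll P_1$, $[\phi]_\infty\ll P_\infty$ and $[\phi]_2\gg P_2$;
\item[(2)] $\|d\phi\|_2\ll N^{-10}$;
\item[(3)] for every $a\in C^1(X)$ there is $t\in\R$ with $[a-t\phi]_2\ll N^2\|da\|_2$.
\end{itemize}
Let $M$ be the cover associated to $X$ by Lemma \ref{universal} and Proposition \ref{surgery}. Then $\vol(M)\asymp N$, $b_1(M)=b_1(X)$, $\diam(M)\ll\diam(X)$, and for large $N$,
\[
\frac1{\sqrt{\lambda(M)}}\gg\frac{P_2^2}{P_1P_\infty}\bigl(1+I(M)\bigr),\qquad\frac1{\sqrt{\lambda(M)}}\gg\frac{P_2^2}{\|d\phi\|_2^2}.
\]
\end{proposition}

\begin{proof}
The first three assertions follow from the construction, since $M$ and $\widehat Y$ are uniformly quasi-isometric to the same Schreier graph.

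Let $f,g$ be the equivalence from $X$ to $\widehat Y$. By \eqref{transfer}, $f\phi$ satisfies (1) and (2). It satisfies (3) because $[a-tf\phi]_2\le[a-fga]_2+[f(ga-t\phi)]_2$. So we may work on $\widehat Y$ and write $\phi$ for $f\phi$.

Let $\sigma$ be the least positive singular value of $d$, with unit singular vector $\psi\perp\ker d$. Then $\sigma\le\|d\phi\|_2/[\phi]_2\ll N^{-9}$. By (3), $\|a\|_2\ll N^2\|da\|_2$ on $(\ker d+\R\phi)^\perp$, so all other positive singular values are $\gg N^{-2}$. Again by (3), $[\psi-t\phi]_2\ll N^{-7}$ for some $t$. It follows that $|t|\ll1/P_2$ and
\begin{equation}\label{psinorms}
[\psi]_1\ll P_1/P_2,\qquad[\psi]_\infty\ll P_\infty/P_2 .
\end{equation}

On $(\ker d)^\perp$ write $d=U|d|$ with $U$ an isometric embedding. There $T=|d|\,G'\,|d|$, where $G'=U^*G^{-1}U$ satisfies $\|G'-1\|\le\frac12$. In the $\ell^2$ operator norm, $|d|^{-1}=\sigma^{-1}(\psi\psi^*+O(N^{-7}))$. Hence
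\[
T^{-1}=\sigma^{-2}\bigl(\theta\,\psi\psi^*+O(N^{-7})\bigr),\qquad\theta=\langle G'^{-1}\psi,\psi\rangle\in[\tfrac29,2].
\]
So $\kappa_2(T)\asymp\sigma^{-2}$. The image of $T$ is $(\ker d)^\perp$, and each $w$ in it satisfies $|\langle w,\psi\rangle|\le\|w\|_\infty[\psi]_1$ and $\|w\|_2\ll\sqrt N\|w\|_\infty$. With \eqref{psinorms}, this gives
\[
\kappa_\infty(T)\ll1+\sigma^{-2}\bigl([\psi]_1[\psi]_\infty+N^{-6}\bigr)\ll\sigma^{-2}\frac{P_1P_\infty}{P_2^2}.
\]
Conclude by Proposition \ref{surgery} and Lemma \ref{discretize}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp3}}
All the complexes below form one bounded family, so they give covers of one manifold $M_0$. Let $m$ be large and $k=2^m$. If $g,g'$ are loops at the two ends of an edge $e$, \emph{imposing} $g^i=g'^j$ means attaching a 2-cell along $g^ieg'^{-j}e^{-1}$.

\subsubsection{The case $b_1=0$}
Put $N=mk^2$, and let $30m\le L\le N$. Build $X$ in five steps.
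\begin{itemize}
\item[(A)] Start with the rectangle $[0,k]\times[-m,m]$. Divide its lower half into unit squares, and its upper half into the boxes $[j2^y,(j+1)2^y]\times[y-1,y]$, $1\le y\le m$. The top side is a single edge $e_m$.
\item[(B)] For $-m\le y<m$, add an edge $e_y$ from $(0,y)$ to $(k,y)$. Add a square bounded by $e_y$, $e_{y+1}$ and the two vertical edges joining their ends.
\item[(C)] Let $\mathcal B$ be the rooted binary tree of depth $m$. For each $-m\le y\le-1$, attach a copy of the square complex $\mathcal B\times[0,k]$, identifying $\{\text{root}\}\times[0,k]$ with $[0,k]\times\{y\}$.
\item[(D)] Attach a loop $c_x$ at $(x,0)$ for $0\le x<k$, and impose $c_x=c_{x+1}$ for $x<k-1$. In the attaching map of $[x,x+1]\times[-1,0]$, replace the top edge by $c_x$ followed by the top edge.
\item[(E)] Attach a path of length $L$ at $(0,0)$, with a loop $g_i$ at its $i$th vertex, where $g_0=c_0$. Impose $g_{i-1}=g_i^2$ for $1\le i\le L$, and cap $g_L$ by a disc.
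\end{itemize}
Then $X$ has $\asymp N$ cells. Its diameter is $O(L)$, since every vertex outside (E) reaches $e_m$ in $O(m)$ steps.

Orient horizontal edges to the right. Let $\phi$ equal $1$ on the unit horizontal edges of the rectangle at negative height, on the horizontal edges of (C), and on each $c_x$. Let $\phi(g_i)=2^{-i}$, and let $\phi$ vanish on all other edges, including the $e_y$. Then $d\phi$ is supported on the cap, and $\|d\phi\|_2=2^{-L}$. This gives (2).

For (3), form a spanning tree from a spanning tree of the upper half of the rectangle, the vertical edges of the lower half, the trees $\mathcal B\times\{x\}$, and the path in (E). Given $a$, subtract a coboundary and a multiple of $\phi$ to get $a'$ vanishing on this tree and on $c_0$. Away from the cap, $da'=da$. Put $\eta=\|da\|_\infty$.
\begin{itemize}
\item On the upper half $a'=O(k\eta)$, because every simple loop there bounds a union of boxes.
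\item Crossing the cells of (D) gives $a'=O(k\eta)$ on the $c_x$, and then on the row $y=-1$. Crossing at most $2m$ more squares gives the same bound on the lower rows and on (C).
\item Descending through (B) from $e_m$ gives $a'(e_y)=O(mk\eta)$.
\item Finally, $|a'(g_i)|\le\frac12(|a'(g_{i-1})|+\eta)$, so $|a'(g_i)|\le\eta$.
\end{itemize}
Thus $\|a'\|_\infty\ll N\eta$, which gives (3). If $da=0$, then $a'=0$, so $a$ is a coboundary plus $t\phi$, and $t=0$ since $d\phi\neq0$. Hence $b_1(X)=0$.

For (1), clearly $[\phi]_\infty\le1$. Let $u$ be the horizontal coordinate, extended by $0$ on (E). The cochain $\phi-du$ has mass $k$ on each of the $m+1$ rows $y\ge0$, mass $k$ on each $e_y$, and total mass at most $k+1$ on the loops. It vanishes elsewhere. So $[\phi]_1\ll mk$.

For $y<0$ and a leaf $v$ of $\mathcal B$, consider the following loop in the copy of (C) at height $y$. It climbs $\mathcal B\times\{0\}$ to $v$, crosses $\{v\}\times[0,k]$, descends $\mathcal B\times\{k\}$, and returns along $e_y$. Let $z_y$ be the average of these loops over the $k$ leaves. Then $\phi(z_y)=k$ and
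\[
\|z_y\|_2^2=1+k^2\cdot k^{-2}+2\sum_{j=1}^m2^j4^{-j}\le4 .
\]
The $z_y$ have disjoint supports, and cocycles vanish on them because $b_1(X)=0$. Pairing with $\sum_yz_y$ gives $[\phi]_2\ge mk/(2\sqrt m)$.

We may therefore take $(P_1,P_2,P_\infty)=(mk,k\sqrt m,1)$, for which
\[
\frac{P_2^2}{P_1P_\infty}=k\asymp\sqrt{N/\log N}.
\]
Proposition \ref{rankone} gives the inequality in (a), and also $\lambda(M)^{-1/2}\gg4^L$. The choice $L=30m$ gives (i), and $L=N$ gives (ii).

\subsubsection{The case $b_1=1$}
Put $N=k^2$ and $L=20m$. Let $w_0,\dots,w_J$ be the sequence which starts at $1$, halves $L$ times, doubles $L-m$ times, and then stays at $1/k$ for $k^2$ steps. Take a path with a loop $g_i$ at each of its vertices $0,\dots,J$. Impose $g_i=g_{i+1}^2$, $g_i^2=g_{i+1}$ or $g_i=g_{i+1}$ according as the sequence halves, doubles or stays constant. Then $H^1(X)$ is spanned by the cocycle $\omega$ which vanishes on the path and has $\omega(g_i)=w_i$.

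Let $\phi$ agree with $\omega$ on $g_0,\dots,g_{L-1}$ and vanish elsewhere. Then $d\phi$ is supported on one cell and has norm $2^{1-L}$, giving (2). Coboundaries vanish on the loops, so
\[
[\phi]_1\le2,\qquad[\phi]_\infty\le\|\phi-\omega\|_\infty=1/k,\qquad[\phi]_2^2\ge\min_t\bigl((1-t)^2+t^2\bigr)=\tfrac12 .
\]
Given $a$, subtract a coboundary and multiples of $\omega$ and $\phi$ so that it vanishes on the path, on $g_0$ and on $g_J$. Work inward from both ends to the exceptional cell. At each step the value on the loop is halved or preserved, up to an error $\|da\|_\infty$. This gives (3). Proposition \ref{rankone} with $(P_1,P_2,P_\infty)=(1,1,1/k)$ proves (b). \qed

\section{Constructing extremal covers when $n>3$}\label{higher}
Let $M_0$ be as in Theorem \ref{sharpn}. Its fundamental group is commensurable with the integral orthogonal group of a quadratic form over a totally real field. A geodesic subspace of $\HH^n$ is \emph{rational} if it is defined over this field. Stabilizers of rational subspaces act cocompactly on them, and rational reflections commensurate $\pi_1(M_0)$. We use two theorems.
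\begin{itemize}
\item After passing to a subgroup of finite index in $\pi_1(M_0)$, every quasiconvex subgroup is a retract of a finite index subgroup, and hence separable \cite{BHW}.
\item In a hyperbolic group whose quasiconvex subgroups are separable, products of quasiconvex subgroups are closed in the profinite topology \cite{Mi}.
\end{itemize}

Fix a rational hyperplane $\Pi$, with reflection $s$, and a rational line $\ell_0\subset\Pi$. By the first theorem we can choose a finite index subgroup $\Gamma_0\le\pi_1(M_0)$, consisting of integral matrices, such that:
\begin{itemize}
\item the stabilizer $\Lambda$ of $\Pi$ preserves each side of $\Pi$;
\item $\ell_0$ projects to a simple closed geodesic $c$ with trivial holonomy and nonzero class in $H_1(\Gamma_0,\R)$.
\end{itemize}
These properties pass to finite index subgroups, so we may also assume that $s$ normalizes $\Gamma_0$. We replace $M_0$ by $\Gamma_0\backslash\HH^n$, put $\Sigma=\Lambda\backslash\Pi$, and regard $c$ as a curve in $\Sigma$. Projections to hyperplanes are nearest point projections.

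\subsection{A block encoding one linear equation}
The hypothesis $n>3$ enters only through the following lemma.

\begin{lemma}\label{planes}
There are $\delta,w_0>0$ and rational 2-planes $F_1,\dots,F_b$ crossing $\Pi$ transversely such that
\begin{itemize}
\item[(a)] the lines $F_j\cap\Pi$ project to closed geodesics spanning $H_1(\Sigma)$;
\item[(b)] points of $F_j$ at distance at least $w_0$ from $\Pi$ project to points of $\Pi$ at distance more than $\delta$ from $\Lambda\ell_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ be a rational reflection of $\Pi$ and $\gamma\in\Lambda\cap r\Lambda r$. The element $r\gamma r\gamma^{-1}\in\Lambda$ is a product of two rational reflections. So it is trivial or a pure translation along a rational line. Suppose a harmonic 1-form $\omega$ on $\Sigma$ vanishes on all such elements. Then $r^*\omega$ and $\omega$ are cohomologous on $(\Lambda\cap r\Lambda r)\backslash\Pi$, hence equal. Rational reflections are dense among reflections, so the lift of $\omega$ is invariant under all isometries of $\Pi$, and $\omega=0$. Thus finitely many of these translations span $H_1(\Sigma)$.

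Let $\ell$ be the axis of one of them. In the hyperboloid model, let $\nu$ be a unit normal of $\Pi$. Let $v$ lie in the open unit ball of $(\mathrm{span}\,\ell+\R\nu)^\perp\cong\R^{n-2}$. The plane $F_v$ spanned by $\ell$ and $v+\sqrt{1-|v|^2}\,\nu$ projects to the points $[x+\tanh(t)\,v]$, where $x\in\ell$ and $t\in\R$ is signed distance from $\ell$. As $t\to\pm\infty$ these converge uniformly to the curves $\sigma_{\pm v}=\{[x\pm v]:x\in\ell\}$.

The curves $\sigma_v$ are the fibers of a smooth map from $\Pi$ to the ball. Since $n-2\ge2$, the image of $\Lambda\ell_0$ has measure zero. Each $\sigma_v$ is invariant under the translation, so it has compact image in $\Sigma$. Hence the set of $v$ for which both $\sigma_{\pm v}$ stay a positive distance from $\Lambda\ell_0$ is open and nonempty. It contains some $v$ with $F_v$ rational.
\end{proof}

\begin{proposition}\label{block}
There is a compact connected hyperbolic manifold $J$ with geodesic boundary, and a local isometry $J\to M_0$, with the following properties.
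\begin{itemize}
\item[(a)] $\partial J$ consists of eight copies $\Sigma_i^\pm$ of $\Sigma$, $1\le i\le4$. Each maps to $M_0$ by the natural map, and $J$ lies on the positive side of $\Sigma_i^+$ and the negative side of $\Sigma_i^-$.
\item[(b)] Classes $x_i^\pm\in H^1(\Sigma_i^\pm)$ extend to $J$ if and only if
\[
x_i^+=x_i^-=:x_i\ \text{ for all }i,\qquad(x_1+x_2-x_3-x_4)(c)=0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Decrease $\delta$ so that distinct lines of $\Lambda\ell_0$ are at least $3\delta$ apart, and let $w\ge w_0$ be large in terms of $\delta$. By separability, $\Lambda$ lies in a finite index subgroup $\Gamma_1\le\Gamma_0$ such that distinct hyperplanes of $\Gamma_1\Pi$ are at least $w$ apart. Call these hyperplanes \emph{walls}. The \emph{marked lines} of the wall $g\Pi$ are the lines of $g\Lambda\ell_0$.

\emph{Step 1: a quasiconvex subgroup.} This is a combination argument of standard type; compare \cite{BaC}. Let $F_0$ be the plane through $\ell_0$ orthogonal to $\Pi$. Its quotient by its orientation preserving stabilizer in $\Gamma_1$ is a closed surface. In this surface $c$ is simple, and it is nonseparating because it is nonzero in $H_1(M_0)$. Cut along $c$, and take a connected double cover $S$ which is trivial over the boundary. Then $\partial S=c^{(1)}+c^{(2)}-c^{(3)}-c^{(4)}$, where the $c^{(i)}$ are copies of $c$. Glue a copy $\Sigma_i$ of $\Sigma$ to $S$ along each $c^{(i)}$. The resulting space $Z$ maps naturally to $\Gamma_1\backslash\HH^n$.

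The universal cover $\widetilde Z$ is a tree of walls and convex planar regions. Each wall has one region attached orthogonally along each marked line, and all these regions lie on the same side. Let $W_0,\dots,W_t$ be the walls along a reduced path in the tree. The common perpendicular of $W_{i-1}$ and $W_i$ lies in the region between them and has length at least $w$. The feet of consecutive perpendiculars lie on different marked lines, so they are at least $3\delta$ apart.

Let $B_i$ be the half-space containing $W_i$ and bounded by the perpendicular bisector of the $i$th perpendicular. For large $w$, the half-space $B_i$ projects to $W_{i-1}$ within $\delta$ of one foot, and its complement projects to $W_i$ within $\delta$ of the other. Therefore $B_{i+1}\subset B_i$, and $W_t\subset B_1$. We conclude:
\begin{quote}
$(\dagger)$ If $W$ is a wall of $\widetilde Z$, every other wall of $\widetilde Z$ is distinct from $W$ in $\HH^n$, lies on the side of $W$ carrying the regions, and projects to $W$ within $\delta$ of a marked line.
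\end{quote}
In particular $H=\pi_1(Z)$ injects into $\Gamma_1$. The path formed by the perpendiculars and the segments joining their feet is a $w$-local quasigeodesic with constants depending only on $\delta$. For large $w$ it is a global quasigeodesic. So the image of $\widetilde Z$ is quasiconvex, and hence so is $H$. Let $\Pi_i$ be a wall of $\widetilde Z$ over $\Sigma_i$. Its full stabilizer in $\Gamma_1$ lies in $H$.

\emph{Step 2: cutting along walls.} The walls meeting the image of $\widetilde Z$ form finitely many $H$-orbits. Choose a finite index subgroup $\Gamma_2\le\Gamma_1$ which contains $H$ and retracts to it. By separability we may arrange that, for each $i$, the only walls of $\Gamma_2\Pi_i$ meeting this image are those of $H\Pi_i$. The four orbits $\Gamma_2\Pi_i$ are then distinct. By $(\dagger)$, the image of $\widetilde Z$ lies in the closure $\Omega$ of one component of $\HH^n\setminus\bigcup_i\Gamma_2\Pi_i$.

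Write $\Pi_i=g_i\Pi$ with $g_i\in\Gamma_1$, and let $F$ be one of the planes $g_iF_j$. Let $G_F\le\Gamma_2$ be the subgroup preserving $\Omega$, $F$ and the orientation of $F$. It acts cocompactly on the convex set $F\cap\Omega$. So it is quasiconvex, and it has finitely many orbits on the walls of $\partial\Omega$ which meet $F$. Let $W$ represent one of these orbits other than $G_F\Pi_i$. By $(\dagger)$ and Lemma \ref{planes}(b), $G_FW$ contains no wall of $\widetilde Z$. Thus, for each $l$, writing $W=h\Pi_l$ with $h\in\Gamma_1$, we have $h\notin G_FH$. These are finitely many conditions. There is therefore a finite index normal subgroup $\Gamma'\le\Gamma_2$ such that all of them hold with $H$ replaced by $\Gamma_3=H\Gamma'$.

Let $P$ be the quotient of $\Omega$ by its stabilizer in $\Gamma_3$. It is compact, with geodesic boundary $\Sigma_1\sqcup\dots\sqcup\Sigma_4\sqcup\partial'P$. The compact oriented surface $(G_F\cap\Gamma_3)\backslash(F\cap\Omega)$ has exactly one boundary component outside $\partial'P$, namely the one given by $F\cap\Pi_i$. Indeed, the orbits $G_FW$ above miss every $\Gamma_3\Pi_l$, while $g\Pi_i\in\Gamma_3\Pi_l$ with $g\in G_F$ forces $l=i$ and $g\in\Gamma_3$. By Lemma \ref{planes}(a),
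\begin{equation}\label{escape}
\text{every class in }H_1(\Sigma_i)\text{ is homologous in }P\text{ to a class in }H_1(\partial'P).
\end{equation}
Also, $\pi_1(P)$ retracts to $H$, so $H_1(Z)$ injects into $H_1(P)$. By Mayer--Vietoris for $Z$,
\begin{equation}\label{onerelation}
\ker\Bigl(\bigoplus_iH_1(\Sigma_i)\to H_1(P)\Bigr)=\R\bigl(c^{(1)}+c^{(2)}-c^{(3)}-c^{(4)}\bigr).
\end{equation}
Together these show that $\partial'P$ is nonempty.

\emph{Step 3: doubling.} Let $J$ be the double of $P$ along $\partial'P$. Map $P$ to $M_0$ naturally, and on the mirror copy compose with the involution of $M_0$ induced by $s$. This is a local isometry. It meets $\Sigma_i$ and its mirror image from opposite sides, which gives (a). By \eqref{escape}, each class in $H_1(\Sigma_i)$ is homologous in $J$ to its mirror image. Folding $J$ onto $P$ shows that the only further relation among boundary classes is \eqref{onerelation}. Statement (b) is the dual assertion.
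\end{proof}

\subsection{Proof of Theorem \ref{sharpn}}
Take copies $J_t$ of $J$ for $-L\le t\le L$. Call the pair $\Sigma_i^\pm$ in $J_t$ the \emph{slot} $(t,i)$. Distribute the slots among \emph{wires} $o,y_0,\dots,y_{L-1}$ by assigning the four slots of $J_t$ to
\[
(y_0,o,y_0,o)\quad\text{if }t\le0,\qquad(y_{t-1},o,y_t,y_t)\quad\text{if }t\ge1,\qquad\text{where }y_L:=o .
\]
Order each wire lexicographically and close it up cyclically. Glue $\Sigma^+$ of each slot to $\Sigma^-$ of the next slot on its wire by the identity of $\Sigma$. By Proposition \ref{block}(a), the result is a connected cover $M$ of $M_0$, and $\vol(M)\asymp L$. Let $K$ be the pullback of a geodesic triangulation of $M_0$ in which the image of $\Sigma$ is a subcomplex.

\emph{Upper bound for $\kappa_\infty$.} Suppose $\|da\|_\infty\le1$. On each $J_t$, the cochain $a$ is within $O(1)$ of a cocycle $z_t$. Let $x_{t,i}\in H^1(\Sigma)$ be its boundary classes. The classes in consecutive slots of a wire differ by $O(1)$. By Proposition \ref{block}(b),
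\[
u_t:=(x_{t,1}-x_{t,2})(c)=(x_{t,3}-x_{t,2})(c)+(x_{t,4}-x_{t,2})(c).
\]
Hence
\begin{equation}\label{recursion}
u_L=O(1),\qquad u_t=2u_{t+1}+O(1)\quad(1\le t<L),
\end{equation}
and $u_t=O(2^L)$ for $t\ge1$. Each wire has $O(L)$ slots. We can therefore choose one class for each wire, within $O(2^L)$ of all the $x_{t,i}$ on it, so that all the chosen classes have the same value on $c$. By Proposition \ref{block}(b), we can change each $z_t$ by $O(2^L)$ so that it has these boundary classes.

Along each gluing hypersurface the two cocycles are now cohomologous, and both are within $O(2^L)$ of $a$. So they differ by $df$ with $\|f\|_\infty\ll2^L$. Extend $f$ by zero into one of the two sides and correct the cocycle there by $df$. This produces a cocycle on $M$ within $O(2^L)$ of $a$. Thus $\kappa_\infty(K)\ll2^L$.

\emph{Lower bound for $\kappa_2$.} Fix a cocycle $\omega$ on $\Sigma$ with $\omega(c)=1$. Fix cocycles $\zeta_0,\zeta_1$ on $J$ which restrict to $(\omega,0,\omega,0)$ and $(2\omega,0,\omega,\omega)$ on the four slots. Place $\zeta_0$ on $J_t$ for $t\le0$, and $2^{-t}\zeta_1$ on $J_t$ for $t\ge1$. These agree along all gluing hypersurfaces except two, where the wire $o$ enters slot $(L,3)$ and leaves slot $(L,4)$. There they differ by $2^{-L}\omega$. Using the value $0$ on these two hypersurfaces gives a cochain $a$ with $\|da\|_2\ll2^{-L}$.

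For a cocycle on $M$, \eqref{recursion} holds without error terms. So any cocycle takes the same value on $c$ along the wires $y_0$ and $o$. In each of the $L+1$ blocks with $t\le0$, the cochain $a$ takes the values $1$ and $0$ on these copies of $c$. Hence $[a]_2\gg\sqrt L$, and
\[
\kappa_2(K)\gg2^L\sqrt L\gg\sqrt{\vol(M)}\,\kappa_\infty(K).
\]
Both assertions of the theorem follow from Lemma \ref{discretize}. \qed

\section{Application to exponentially small eigenvalues}\label{applications}

\begin{proof}[Proof of Corollary \ref{expsmall}]
The case $n>3$ is contained in Theorem \ref{sharpn}. For $n=3$, let $N_0$ be the base manifold of Theorem \ref{sharp3}, and let $N$ run through its covers of type (a)(ii). By Liu and Sun \cite{LiuSun}, every closed oriented hyperbolic 3-manifold has a finite cover which maps with degree one onto any given closed oriented 3-manifold. After passing to a finite cover of $M_0$, we thus have a smooth map $M_0\to N_0$ of degree one. Pulling back $N$ gives connected covers $M\to M_0$ with $\vol(M)\asymp\vol(N)$, and lifted maps $f:M\to N$ of degree one.

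Choose $\alpha$ on $N$ with $\|\alpha\|_2=1$ and $*d\alpha=\pm\sqrt{\lambda(N)}\,\alpha$. Put $\beta=f^*\alpha$. The maps $f$ are uniformly Lipschitz, and preimages of simplices have bounded volume. So \eqref{localsup} gives $\|d\beta\|_2^2\ll\lambda(N)$. The closed part of $\beta$ does not contribute to $\int\beta\wedge d\beta$. Therefore
\[
\sqrt{\lambda(N)}=\Bigl|\int_M\beta\wedge d\beta\Bigr|\le\frac{\|d\beta\|_2^2}{\sqrt{\lambda(M)}}\ll\frac{\lambda(N)}{\sqrt{\lambda(M)}} .
\]
Hence $\lambda(M)\ll\lambda(N)\le e^{-c\,\vol(N)}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BaC} M. Baker and D. Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds}, J. Topol. 1 (2008).
\bibitem{BHW} N. Bergeron, F. Haglund and D. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. 83 (2011).
\bibitem{BSV} N. Bergeron, M. H. \c{S}eng\"un and A. Venkatesh, \emph{Torsion homology growth and cycle complexity of arithmetic manifolds}, Duke Math. J. 165 (2016).
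\bibitem{BC} A. Boulanger and G. Courtois, \emph{A Cheeger-like inequality for coexact 1-forms}, Duke Math. J. 171 (2022).
\bibitem{Br} W. Breslin, \emph{Thick triangulations of hyperbolic $n$-manifolds}, Pacific J. Math. 241 (2009).
\bibitem{BD} J. Brock and N. Dunfield, \emph{Norms on the cohomology of hyperbolic 3-manifolds}, Invent. Math. 210 (2017).
\bibitem{E} D. Epstein et al., \emph{Word Processing in Groups}, Jones and Bartlett, 1992.
\bibitem{LS} M. Lipnowski and M. Stern, \emph{Geometry of the smallest 1-form Laplacian eigenvalue on hyperbolic manifolds}, Geom. Funct. Anal. 28 (2018). Numbering refers to arXiv:1611.03574, November 2016.
\bibitem{LiuSun} Y. Liu and H. Sun, \emph{Virtual 1-domination of 3-manifolds}, Compos. Math. 154 (2018).
\bibitem{Mi} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).
\bibitem{My} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).
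\bibitem{R1} C. G. Rudd, \emph{Stable isoperimetric ratios and the Hodge Laplacian of hyperbolic manifolds}, J. Topol. 16 (2023).
\bibitem{R2} C. G. Rudd, \emph{Magnetic geodesics, Hodge Laplacian eigenvalues, and isoperimetric inequalities}, arXiv:2605.03938.
\bibitem{Z} J. Zung, \emph{Expansion and torsion homology of 3-manifolds}, arXiv:2405.04846.
\end{thebibliography}
\end{document}
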